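\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Mfr}{\mathcal{M}^{\mathrm{fr}}_\Psi}
\newcommand{\Fl}{\mathcal{F}\ell_\Psi}
\newcommand{\bu}{\mathbf{u}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Toric vector bundles and incidence conditions]{Moduli of toric vector bundles via incidence conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
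We give a short proof of Payne's theorem that framed toric vector bundles with fixed equivariant total Chern class have a quasiprojective fine moduli scheme over $\Z$. The scheme is an open subset of an incidence scheme in a product of Grassmannians, and the proof does not use Klyachko's classification. We deduce the quotient presentation of the moduli stack and the embedding in a product of partial flag varieties. The original rank conditions for this embedding need to be supplemented by one open condition for each cone, which is automatic for cones of dimension at most two.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Torus equivariant vector bundles on toric varieties are governed by linear algebra, so one expects their moduli to be spaces of configurations of linear subspaces. Payne made this precise in \cite{Payne08}, and used the resulting spaces to exhibit arbitrary singularities in moduli of vector bundles. The purpose of this paper is to give a direct proof of his existence theorem.

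Let $X = X(\Delta)$ be a toric variety with dense torus $T$ and character lattice $M$. A toric vector bundle is a $T$-equivariant vector bundle $\E$ on $X$, and a framing is a choice of basis for its fiber over the identity of $T$. For a cone $\sigma \in \Delta$, the stabilizer of the distinguished point $x_\sigma$ is a torus with character lattice $M_\sigma = M/(\sigma^\perp \cap M)$. Its weights on the fiber of $\E$ at $x_\sigma$ form a multiset $\bu(\sigma)$ of linear functions on $\sigma$. We call $\Psi_\E = \{\bu(\sigma)\}_{\sigma \in \Delta}$ the \emph{type} of $\E$. Fixing the type amounts to fixing the rank and the equivariant total Chern class \cite[Section 3.1]{Payne08}.

A collection of multisets $\bu(\sigma) \subset M_\sigma$ is \emph{compatible} if $\bu(\sigma)$ restricts to $\bu(\tau)$ on each face $\tau \preceq \sigma$. The following is \cite[Theorem 1.1]{Payne08}, together with the embedding and the quotient presentation that accompany it.

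\begin{thm} \label{main}
Let $\Delta$ be any fan, and let $\Psi = \{\bu(\sigma)\}_{\sigma \in \Delta}$ be a compatible collection of multisets of size $r$.
\begin{enumerate}
\item Framed toric vector bundles of type $\Psi$ on $X(\Delta)$ have a fine moduli scheme $\Mfr$, which is quasiprojective over $\Spec \Z$.
\item The stack of toric vector bundles of type $\Psi$ is $[\Mfr/GL_r]$.
\item The scheme $\Mfr$ is isomorphic to a locally closed subscheme of a product of partial flag varieties, one for each ray of $\Delta$, defined by rank conditions that are read off from $\Psi$.
\end{enumerate}
\end{thm}

The argument in \cite{Payne08} begins with Klyachko's classification \cite{Klyachko90}, which encodes a bundle by one filtration for each ray. It then converts Klyachko's compatibility condition into conditions on the dimensions of intersections, by an inductive construction of splittings, and finally repeats the classification over a base. The delicate points all concern intersections. One must pass from their dimensions to a splitting, and one must control them in families.

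We avoid intersections by recording more subspaces. For each cone $\sigma$ and each $u \in \bu(\sigma)$, we keep the space of sections of weight $u$ over the affine chart $U_\sigma$. These finitely many spaces have known dimensions and satisfy some evident inclusions, which are closed conditions. For each $\sigma$, one can also choose a basis of the fiber with one vector from the space of each $u \in \bu(\sigma)$, and this is an open condition. Conversely, given subspaces with these properties, the inclusions force each space attached to a face of $\sigma$ to contain as many of the basis vectors as its dimension. It is therefore spanned by them. This one observation (Lemma~\ref{key}) gives both local freeness and gluing, over an arbitrary base. No classification theorem, induction, or flatness argument is needed.

Parts (1) and (2) are proved in Section~\ref{families}. Part (3) follows in Section~\ref{flags} by forgetting all the subspaces except those attached to rays.

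\begin{remk}
Our rank conditions are not identical to those of \cite{Payne08}, and they cannot be. The conditions stated there concern only dimensions of intersections, so they do not distinguish three independent lines from three distinct coplanar lines. For this reason the explicit description in \cite[Theorem 3.9]{Payne08} fails for some fans (Example~\ref{example}). We show in Section~\ref{comparison} that $\Mfr$ is always open in the scheme described there. The two agree when all cones have dimension at most two, which is the case used in Payne's proof of Murphy's Law.
\end{remk}

\section{Preliminaries}

The two lemmas in this section are versions, with parameters, of well-known facts. We prove them so that the paper is self-contained.

\subsection{Notation}

We work over $\Spec \Z$, and $S$ denotes an arbitrary scheme. A subbundle is a subsheaf that is locally a direct summand. Fans are finite. The toric scheme $X$ is covered by the charts $U_\sigma = \Spec \Z[\sigma^\vee \cap M]$, and $U_0 = T$. At the point $x_\sigma$ of $U_\sigma$, the function $\chi^u$ takes the value $1$ if $u \in \sigma^\perp$ and $0$ otherwise. Thus $x_0$ is the identity of $T$. Over an algebraically closed field, $x_\sigma$ lies in the closure of every orbit in $U_\sigma$, as one sees by taking limits along a one-parameter subgroup in the relative interior of $\sigma$.

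We write $u \geq_\tau w$ if the linear function $u - w$ is nonnegative on the cone $\tau$. For $u, w \in M$, this means that $\chi^{u-w}$ is regular on $U_\tau$. Fix $\Psi$ as in Theorem~\ref{main}. When a cone $\sigma$ is under discussion, $u_1, \ldots, u_r$ denote the elements of $\bu(\sigma)$, listed with multiplicity. We use the same letter for an element $u \in M_\sigma$ and for a lift to $M$. A different lift changes $\chi^u$ by a unit on $U_\sigma$.

An \emph{$S$-family} is a $T$-equivariant vector bundle $\E$ of rank $r$ on $X \times S$, where $T$ acts trivially on $S$. It has type $\Psi$ if its restriction over every geometric point of $S$ does. A \emph{framing} is an isomorphism $\E|_{x_0 \times S} \cong \OO_S^r$. Isomorphisms of framed families are required to be equivariant and to preserve the framings.

Recall that an equivariant quasicoherent sheaf on $U_\sigma \times \Spec A$ is the same as an $M$-graded module over $A[\sigma^\vee \cap M]$; see \cite[I.4.7.3]{SGA3}. We follow the sign convention of \cite{Payne08}, in which the function $\chi^{-u}$ has weight $u$.

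\subsection{Framed bundles as subsheaves}

Let $\V$ be the pushforward of $\OO^r_{T \times S}$ to $X \times S$, with $T$ acting by translation. For an affine open subset $\Spec A \subset S$,
\[
\Gamma(U_\sigma \times \Spec A, \V) = A[M]^r = \bigoplus_{u \in M} \chi^{-u} A^r.
\]

\begin{lem} \label{subsheaf}
Isomorphism classes of framed $S$-families correspond bijectively to equivariant subsheaves of $\V$ that are locally free of rank $r$ and agree with $\V$ on $T \times S$.
\end{lem}

\begin{proof}
By translation, a framing of $\E$ extends uniquely to an equivariant isomorphism $\E|_{T \times S} \cong \OO^r_{T \times S}$. The resulting map $\E \to \V$ is injective, since $\E$ is locally free and $A[\sigma^\vee \cap M] \subset A[M]$. By uniqueness, isomorphisms of framed families commute with these embeddings, so isomorphic framed families have the same image. Conversely, a subsheaf as in the statement inherits a framing from $\V$, and its embedding is the given inclusion.
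\end{proof}

From now on we regard framed families as subsheaves of $\V$. For $\tau \in \Delta$ and $w \in M_\tau$, let
\[
E^\tau_w \subset \OO_S^r
\]
be the subsheaf of those $e$ for which $\chi^{-w} e$ is a section of $\E$ over $U_\tau$.

\subsection{Families on affine toric varieties}

The next proof is the usual argument over a field, as in \cite[Proposition 2.2]{Payne08}, carried out near a point of the base.

\begin{lem} \label{split}
Let $\E$ be a framed $S$-family of type $\Psi$, and let $\sigma \in \Delta$. Zariski locally on $S$, there is a basis $g_1, \ldots, g_r$ of $\OO_S^r$ such that $\chi^{-u_1} g_1, \ldots, \chi^{-u_r} g_r$ is a basis of $\E|_{U_\sigma \times S}$.
\end{lem}

\begin{proof}
We may assume that $S$ is affine. Let $s \in S$. Since $\E|_{U_\sigma \times S}$ is generated by homogeneous sections, we can choose $r$ of them, say $\chi^{-w_j} g_j$, that give a basis of the fiber at $(x_\sigma, s)$. Let $B \subset U_\sigma \times S$ be the closed set where they fail to be a basis. After shrinking $S$, we may assume that $B$ misses $x_\sigma \times S$. Each geometric fiber of $B \to S$ is then closed, is $T$-invariant, and misses $x_\sigma$. Hence $B$ is empty.

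Restriction to $x_0 \times S$ shows that the $g_j$ are a basis of $\OO_S^r$. The weights of the stabilizer on the fiber at $(x_\sigma, s)$ are the classes of the $w_j$ in $M_\sigma$. So we may renumber the sections and multiply them by units to arrange that $w_j = u_j$.
\end{proof}

Whenever $\E|_{U_\sigma \times S}$ has a basis of this form, we have
\begin{equation} \label{weights}
E^\tau_w = \langle \, g_j \mid u_j \geq_\tau w \, \rangle \qquad \text{for } \tau \preceq \sigma \text{ and } w \in M_\tau,
\end{equation}
where the brackets denote the $\OO_S$-span. Indeed, the coordinates of $\chi^{-w} \sum a_j g_j$ in this basis are the functions $a_j \chi^{u_j - w}$, and such a function is regular on $U_\tau \times S$ exactly when $a_j = 0$ or $u_j \geq_\tau w$.

\subsection{Historical background}

Toric vector bundles were classified by Kaneyama \cite{Kaneyama75} in terms of transition matrices, and by Klyachko \cite{Klyachko90} in terms of filtrations. The description of a torsion free equivariant sheaf by all of its weight spaces $E^\tau_w$ is due to Klyachko \cite{Klyachko91}, and was developed by Knutson and Sharpe \cite{KS98} and by Perling \cite{Perling04}.

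The closest precedent for our construction is the work of Kool \cite{Kool11}. On a nonsingular toric variety, he fixes the dimensions of all the weight spaces and parametrizes framed torsion free equivariant sheaves by an incidence subscheme of a product of Grassmannians. We borrow the idea of using such a scheme. What we add is that, for vector bundles on an arbitrary toric variety, the weights that occur in $\Psi$ suffice, and that with this choice the universal property reduces to Lemma~\ref{key}. The pairs $(\sigma, u)$ that index our subspaces also index the cones of the branched cover of $\Delta$ introduced in \cite{Payne09}.

Two recent papers extend Payne's work in other directions. Battistella, Carocci, and Wise \cite{BCW26} prove an \'etale local splitting theorem over logarithmic bases, and present Payne's stack as an inverse limit. Huang and Kaveh \cite{HK26} use the classification of toric principal bundles by Tits buildings to construct a coarse moduli space of framed bundles with reductive structure group, for complete fans over an algebraically closed field. They remark that their conditions for $GL_r$ appear to differ from Payne's.

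\section{Constructing the moduli spaces}

\subsection{Incidence conditions}

For $\sigma \in \Delta$ and $u \in \bu(\sigma)$, let $d(\sigma, u)$ be the number of $u' \in \bu(\sigma)$, counted with multiplicity, such that $u' \geq_\sigma u$. Since $\Psi$ is compatible,
\begin{equation} \label{count}
d(\tau, w) = \# \{ \, j \mid u_j \geq_\tau w \, \} \qquad \text{for } \tau \preceq \sigma \text{ and } w \in \bu(\tau).
\end{equation}
Form the product of the Grassmannians $\Gr(d(\sigma,u), r)$, with one factor for each distinct pair $(\sigma, u)$. An $S$-point of this product is a collection $K$ of subbundles $K^\sigma_u \subset \OO_S^r$ of ranks $d(\sigma, u)$. Let $Y_\Psi$ be the closed subscheme defined by
\begin{equation} \label{incidence}
K^\sigma_u \subset K^\tau_w \qquad \text{whenever } \tau \preceq \sigma \text{ and } u \geq_\tau w,
\end{equation}
that is, by the vanishing of the maps $K^\sigma_u \to \OO^r/K^\tau_w$. The case $\tau = \sigma$ is included.

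\begin{defn}
Let $\Mfr \subset Y_\Psi$ be the open subscheme on which the determinant
\[
\det : K^\sigma_{u_1} \otimes \cdots \otimes K^\sigma_{u_r} \longrightarrow \OO
\]
is surjective for every $\sigma \in \Delta$.
\end{defn}

By construction, $\Mfr$ is quasiprojective over $\Spec \Z$ and is preserved by the diagonal action of $GL_r$.

A \emph{$\sigma$-basis} for $K \in Y_\Psi(S)$ is a basis $g_1, \ldots, g_r$ of $\OO_S^r$ with $g_j \in K^\sigma_{u_j}$ for all $j$. The determinant is surjective at a point exactly when it takes some pure tensor of local sections to a unit near that point. So $K$ lies in $\Mfr(S)$ if and only if, for each $\sigma$, it has a $\sigma$-basis locally on $S$.

\begin{lem} \label{key}
If $g_1, \ldots, g_r$ is a $\sigma$-basis for $K \in Y_\Psi(S)$, then
\[
K^\tau_w = \langle \, g_j \mid u_j \geq_\tau w \, \rangle \qquad \text{for } \tau \preceq \sigma \text{ and } w \in \bu(\tau).
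\]
\end{lem}

\begin{proof}
The left side contains the right side by \eqref{incidence}. By \eqref{count}, they are subbundles of $\OO_S^r$ of the same rank, so they are equal.
\end{proof}

\subsection{Families of toric vector bundles} \label{families}

We now prove parts (1) and (2) of Theorem~\ref{main}.

\begin{thm} \label{represent}
For every scheme $S$, the map $\E \mapsto \{E^\sigma_u\}_{\sigma \in \Delta,\, u \in \bu(\sigma)}$ is a bijection from the set of isomorphism classes of framed $S$-families of type $\Psi$ to $\Hom(S, \Mfr)$. It is natural in $S$.
\end{thm}

\begin{proof}
Let $\E$ be a framed family of type $\Psi$. Given $\sigma$, choose $g_1, \ldots, g_r$ locally on $S$ as in Lemma~\ref{split}. By \eqref{weights} and \eqref{count}, the weight spaces are subbundles of the required ranks, they satisfy \eqref{incidence}, and the $g_j$ are a $\sigma$-basis. So we obtain an $S$-point of $\Mfr$. Its formation commutes with base change by \eqref{weights}, since the basis $\chi^{-u_j} g_j$ pulls back to a basis of the same form. Moreover, the subsheaf $\E \subset \V$ is generated on $U_\sigma \times S$ by the $\chi^{-u} E^\sigma_u$ with $u \in \bu(\sigma)$, so the map is injective.

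For surjectivity, let $K \in \Mfr(S)$. Let $\E_\sigma$ be the submodule of $\V|_{U_\sigma \times S}$ generated by the $\chi^{-u} K^\sigma_u$ with $u \in \bu(\sigma)$. It is equivariant, because these generators are homogeneous. Working locally on $S$, choose a $\sigma$-basis $g_1, \ldots, g_r$, and let $\tau \preceq \sigma$. By Lemma~\ref{key}, the sheaf $\E_\tau$ is generated by the sections
\[
\chi^{-w} g_j = \chi^{u_j - w} \cdot \chi^{-u_j} g_j, \qquad \text{for } w \in \bu(\tau) \text{ and } u_j \geq_\tau w.
\]
The coefficient $\chi^{u_j - w}$ is regular on $U_\tau$, and it is a unit for $w = u_j|_\tau$. Hence $\E_\tau$ is generated by $\chi^{-u_1} g_1, \ldots, \chi^{-u_r} g_r$. These sections are linearly independent in $\V$, so they are a basis of $\E_\tau$, for every face $\tau$ of $\sigma$.

It follows that $\E_\sigma$ is locally free of rank $r$ and restricts to $\E_\tau$ on $U_\tau \times S$, and that $\E_0 = \OO^r_{T \times S}$. Since $U_\sigma \cap U_{\sigma'} = U_{\sigma \cap \sigma'}$, the $\E_\sigma$ are the restrictions of a single subsheaf $\E \subset \V$, which is a framed family by Lemma~\ref{subsheaf}. It has type $\Psi$ because $\chi^{-u_j} g_j$ has weight $u_j$. Comparing \eqref{weights} with Lemma~\ref{key} gives $E^\sigma_u = K^\sigma_u$.
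\end{proof}

\begin{cor}
The stack $\mathfrak{X}_\Psi$ of families of type $\Psi$ is isomorphic to $[\Mfr / GL_r]$.
\end{cor}

\begin{proof}
Forgetting the framing gives a morphism $\Mfr \to \mathfrak{X}_\Psi$. By Theorem~\ref{represent}, its base change along an $S$-family $\E$ is the frame bundle of $\E|_{x_0 \times S}$. So it is a $GL_r$-torsor. Changing the framing by $\gamma \in GL_r(S)$ replaces $E^\sigma_u$ by $\gamma E^\sigma_u$, so the action is the diagonal one.
\end{proof}

\subsection{Flags and rank conditions} \label{flags}

It remains to prove part (3). We say that a map of vector bundles has \emph{rank $c$} if its minors of size $c+1$ vanish and its minors of size $c$ generate the unit ideal. Equivalently, in suitable local bases its matrix is a $c \times c$ identity block with zeros elsewhere. This condition defines a locally closed subscheme of the base, on which the kernel is a subbundle whose formation commutes with base change.

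For a ray $\rho$, the distinct elements $w$ of $\bu(\rho)$ are totally ordered, so the subbundles $K^\rho_w$ form a partial flag. They are the nonzero terms of Klyachko's filtration. Let $\Fl$ be the product of the corresponding partial flag varieties, with tautological subbundles $F^\rho_w$ of ranks $d(\rho, w)$, and let
\[
\pi : \Mfr \longrightarrow \Fl
\]
be the projection, which is $GL_r$-equivariant. For a ray $\rho \preceq \sigma$ and $u \in \bu(\sigma)$, we abbreviate $F^\rho_{u|_\rho}$ to $F^\rho_u$. Let $Z_\Psi \subset \Fl$ be the locally closed subscheme obtained by imposing the following two conditions in turn.
\begin{enumerate}
\item[(R1)] For each $\sigma \in \Delta$ and $u \in \bu(\sigma)$, the map $\OO^r \to \bigoplus_{\rho \preceq \sigma} \OO^r / F^\rho_u$ has rank $r - d(\sigma, u)$. We write $H^\sigma_u = \bigcap_{\rho \preceq \sigma} F^\rho_u$ for its kernel.
\item[(R2)] For each $\sigma \in \Delta$, the map $\det : H^\sigma_{u_1} \otimes \cdots \otimes H^\sigma_{u_r} \to \OO$ has rank one.
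\end{enumerate}

\begin{prop} \label{embedding}
The projection $\pi$ is an isomorphism from $\Mfr$ onto $Z_\Psi$.
\end{prop}

\begin{proof}
Let $K \in \Mfr(S)$, and choose a $\sigma$-basis locally. By Lemma~\ref{key}, the quotient $\OO^r/F^\rho_u$ has as a basis the images of those $g_j$ with $u_j \not\geq_\rho u$, and the other $g_j$ map to zero. A linear function is nonnegative on $\sigma$ exactly when it is nonnegative on each ray. So the map in (R1) kills the $g_j$ with $u_j \geq_\sigma u$, and takes the remaining $g_j$ to sums of pairwise disjoint nonempty sets of basis vectors. It therefore has rank $r - d(\sigma, u)$, and $H^\sigma_u = K^\sigma_u$. Then (R2) holds as well, so $\pi$ factors through $Z_\Psi$.

Conversely, on $Z_\Psi$ the $H^\sigma_u$ are subbundles of ranks $d(\sigma, u)$. If $\tau \preceq \sigma$ and $u \geq_\tau w$, then $H^\sigma_u \subset F^\rho_u \subset F^\rho_w$ for each ray $\rho$ of $\tau$, so $H^\sigma_u \subset H^\tau_w$. By (R2), these subbundles define a morphism $Z_\Psi \to \Mfr$. It is inverse to $\pi$, because $H^\rho_w = F^\rho_w$ on $Z_\Psi$ and $H^\sigma_u = K^\sigma_u$ on $\Mfr$.
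\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Payne's rank conditions and Murphy's Law} \label{comparison}

Let $P_\Psi \subset \Fl$ be the locally closed subscheme defined in \cite[Section 3.2]{Payne08}. In our notation, it is cut out by the following conditions. For each cone $\sigma$, rays $\rho_1, \ldots, \rho_m$ of $\sigma$, and elements $w_i \in \bu(\rho_i)$, the map $\OO^r \to \bigoplus_i \OO^r / F^{\rho_i}_{w_i}$ has rank
\begin{equation} \label{payne}
r - \# \{ \, j \mid u_j \geq_{\rho_i} w_i \text{ for } 1 \leq i \leq m \, \}.
\end{equation}

\begin{prop} \label{compare}
The map $\pi$ identifies $\Mfr$ with the open subscheme of $P_\Psi$ where \textup{(R2)} holds. For a cone of dimension at most two, \textup{(R2)} holds everywhere on $P_\Psi$. In particular, $\Mfr \cong P_\Psi$ if all cones of $\Delta$ have dimension at most two.
\end{prop}

\begin{proof}
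The conditions \eqref{payne} include (R1), and they all hold on $\Mfr$, by the same computation in a $\sigma$-basis as in Proposition~\ref{embedding}. This proves the first assertion.

Since (R2) is an open condition, we may check the second assertion at a point of $P_\Psi$ with values in a field $k$. Suppose $\sigma$ has two rays $\rho$ and $\rho'$. By the Bruhat decomposition, $k^r$ has a basis such that each member of the two flags is spanned by basis vectors. Label each basis vector by the largest $w \in \bu(\rho)$ and the largest $w' \in \bu(\rho')$ such that it lies in $F^\rho_w$ and in $F^{\rho'}_{w'}$. The number of labels that are at least $(w, w')$ in both coordinates is $\dim (F^\rho_w \cap F^{\rho'}_{w'})$. By \eqref{payne}, this is also the number of pairs $(u_j|_\rho, u_j|_{\rho'})$ that are at least $(w, w')$. By inclusion-exclusion, the two multisets of pairs coincide. So the basis can be numbered with its $j$th vector in $H^\sigma_{u_j}$, which gives (R2). For cones of smaller dimension the same argument applies, with one flag or none.
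\end{proof}

Condition (R2) cannot be omitted in dimension three.

\begin{exa} \label{example}
Let $\Delta$ consist of the positive octant $\sigma \subset \R^3$ and its faces, and let $\Psi$ be given by $\bu(\sigma) = \{e_1^*, e_2^*, e_3^*\}$. On each ray these functions have slopes $1, 0, 0$ in some order. So $\Fl = (\PP^2)^3$ parametrizes triples of lines $L_1, L_2, L_3 \subset k^3$. No element of $\bu(\sigma)$ is positive on two of the rays, so the conditions \eqref{payne} say exactly that the three lines are distinct. On the other hand, $H^\sigma_{e_j^*} = L_j$, so (R2) says that they span $k^3$. The triple
\[
\langle (1,0,0) \rangle, \quad \langle (0,1,0) \rangle, \quad \langle (1,1,0) \rangle
\]
is therefore a point of $P_\Psi$ that does not come from a toric vector bundle of type $\Psi$. This is a counterexample to \cite[Lemma 3.5 and Theorem 3.9]{Payne08} as stated: the subspaces chosen in the proof of that lemma need not be independent. The same configuration arises on $\PP^3$, for the type of $\OO(D_1) \oplus \OO(D_2) \oplus \OO(D_3)$, where the $D_j$ are three of the coordinate planes.
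\end{exa}

\begin{remk}
Payne derives Murphy's Law for rank three toric vector bundles \cite[Theorems 4.1 and 4.2]{Payne08} by choosing $\Delta$ and $\Psi$ so that $P_\Psi$ is a prescribed scheme of configurations of points and lines in $\PP^2$, and then applying Mn\"ev's Universality Theorem. All the cones in his fans have dimension at most two. Theorem~\ref{represent} and Proposition~\ref{compare} therefore supply the moduli statement that his argument requires.
\end{remk}

\end{document}
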